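# Bounding quantum hitting times on many-body state graphs through energy conservation and kinetic constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a rigorous scaling theory for the spectral radius of the quantum hitting matrix, which was recently proposed, on numerical grounds, as an indicator of slow relaxation. Let $R$ be this radius, normalized to one for a homogeneous state graph. In the Rosenzweig-Porter model we prove a sharp transition: $R\to1$ for $\gamma<1$ and $R\to\infty$ for $\gamma>1$. In the quantum East model and the triangular lattice gas we prove superexponential growth, $\ln R\ge cL\ln\ln L$, for all $s>0$ and all $V/t_0>1$. This law fails at $s=0$ and $V/t_0=1$. The extrapolated crossing points $s\approx0.2$ and $V/t_0\approx1.05$ therefore do not survive the thermodynamic limit. Finally, we show that energy conservation alone keeps $R$ above one in spin chains. It makes $R$ diverge when the diagonal of the Hamiltonian carries more than two thirds of the energy variance, and one third suffices if the diagonal energy relaxes thermally.

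---

***Introduction.***— A many-body Hamiltonian written in a Fock basis defines a graph, and Schrödinger evolution is a quantum walk on it [1]. This viewpoint is useful for systems that thermalize slowly, such as kinetically constrained chains [2–4]. Several recent works relate their relaxation to the structure of the state graph [5,6].

Menzler and Ben-Ami [7] introduced the matrix of hitting times between basis states and computed its normalized spectral radius $R$ for three models, on up to 19 sites. They concluded that $R$ tends to one for fast dynamics and grows with system size for slow dynamics, with a crossing point in between. However, as they point out, no rigorous scaling theory was available, and their extrapolations for the two constrained models suffer from strong finite-size effects.

Here we prove asymptotic bounds for all three models. They confirm the proposed picture for random matrices and change it for local Hamiltonians.

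| Model | Numerical conclusion of Ref. [7] | Proved here |
|---|---|---|
| Rosenzweig-Porter | crossing at $1.00\le\gamma\le1.04$ | transition exactly at $\gamma=1$ |
| Quantum East | growth for $s\gtrsim0.2$ | superexponential growth for all $s>0$, and not at $s=0$ |
| Triangular lattice gas | growth for $V/t_0\gtrsim1.05$ | superexponential growth for all $V>t_0$, and not at $V=t_0$ |
| Both constrained models | $R\to1$ in the fast regime | $\liminf R>1$ for every finite $s$ and every $V>0$ |

Formal statements and proofs are in the Supplementary Material.

***State Graph Geometry.***— Let $H$ have spectral projectors $P_E$, and let $\{|i\rangle\}$ be a basis of the $D$-dimensional Hilbert space. The average mixing matrix [8] is

$$\alpha_{ij}=\lim_{T\to\infty}\frac1T\int_0^T|\langle i|e^{-iHt}|j\rangle|^2dt=\sum_E|\langle i|P_E|j\rangle|^2 .$$

Following Ref. [7], the late-time hitting matrix at threshold $C$ and its normalized spectral radius are

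$$\mathsf h_{ij}=C/\alpha_{ij},\qquad R=\rho(\mathsf h)/CD^2. \tag{1}$$

We set $R=\infty$ if some $\alpha_{ij}$ vanishes.

Write $\tau=\mathrm{Tr}/D$, and let $H_d$ be the diagonal part of $H$. A central role is played by the ratio of infinite-temperature variances

$$r=\mathrm{Var}(H_d)/\mathrm{Var}(H). \tag{2}$$

We denote by $X$ and $Z$ the operators $H_d$ and $H$ rescaled to zero mean and unit variance, so that $\tau(XZ)=\sqrt r$. The diagonal entries of $X$ are $x_i$, and $\mathbb E$ is the uniform average over pairs $(i,j)$.

***Models.***— First, the Rosenzweig-Porter model (RPM) [9] is $H=H_0+D^{-\gamma/2}H_{\rm GOE}$. Here $H_0$ is diagonal with independent standard normal entries, and $H_{\rm GOE}$ is drawn from the Gaussian orthogonal ensemble with unit off-diagonal variance.

Second, the quantum East model (QEM) [2,4], with the boundary terms of Ref. [7], is

$$H=\tfrac12\sum_{\ell<L}n_\ell-\tfrac12e^{-s}\Big(\sigma_1^x+\sum_{\ell<L}n_\ell\sigma^x_{\ell+1}+n_L\Big).$$

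Third, the triangular lattice gas model (TLGM) [3] has $N=\lfloor L/2\rfloor$ hard-core bosons on an open ladder in which site $\ell$ neighbors $\ell\pm1$ and $\ell\pm2$. A particle hops along a bond with amplitude $-t_0$ unless all common neighbors of the two sites are occupied. Each allowed hop adds $V$ to the diagonal energy.

Both constrained models have the form

$$H=V\hat d-t_0\hat A+\hat B,\qquad V,t_0>0. \tag{3}$$

Here $\hat A$ is the adjacency matrix of the state graph, $\hat d$ is the diagonal matrix of degrees $d_i$, and $\hat B$ is diagonal with an $L$-independent norm $b$. In the QEM $V/t_0=e^s$. The Rokhsar-Kivelson point [10] is $V=t_0$.

***Homogeneity of Many-body State Graphs.***— Ref. [7] identifies $R=1$ as a universal minimum. The proof given there minimizes $\rho$ at a fixed smallest entry, and that entry can lie below $CD$. We show that $R\ge1$ does hold for every Hamiltonian. Using Mazur's inequality [11], we strengthen this for $0<r<1$ to

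$$R\ \ge\ \max\left\{\frac1{1-r^2/\tau(X^4)},\ \frac{(\mathbb E|x_i-x_j|)^2}{2(1-r)}\right\}. \tag{4}$$

The right-hand side requires no diagonalization.

For the RPM we prove that, with probability tending to one,

$$\begin{aligned}1\le R&\le1+O\big(D^{-(1-\gamma)/4}\ln^3D\big)&&(0\le\gamma<1),\\ R&\ge\big(2/\pi-o(1)\big)\big(1+D^{\gamma-1}\big)&&(\gamma\ge1).\end{aligned} \tag{5}$$

Thus $R\to1$ exactly when $\gamma<1$. Much is known rigorously about RPM eigenvectors, including their profile and eigenstate thermalization [12,13]. The upper bound on $R$ needs a lower bound on all $D^2$ overlaps $\alpha_{ij}$ at once. We obtain it by a direct comparison with the Haar measure.

***Geometric Signatures of kinetic constraints.***— Each constrained model has a basis state $|o\rangle$ of bounded degree. It is the empty chain in the QEM and the domain wall $1^N0^{L-N}$ in the TLGM. In contrast, all but a vanishing fraction of basis states have $d_j\ge L/3$. For every $V>t_0$, every such $j$ and large $L$, we prove

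$$\sup_t|\langle j|e^{-iHt}|o\rangle|\le e^{-cL\ln\ln L},\qquad\text{hence}\qquad\ln R\ge cL\ln\ln L, \tag{6}$$

with $c>0$. The time to reach a typical node from $|o\rangle$ exceeds every power of $D$. At $V=t_0$ we find instead $\ln R=O(L)$, so Eq. (6) does not extend to the endpoint. In the QEM we also have an upper bound that matches up to a logarithm,

$$cL\ln\ln L\le\ln R\le4L\ln L+O(L)\qquad(s>0). \tag{7}$$

The QEM ground state is known to become inactive and localized at $s=0$ [4,14]. Equation (6) requires control of the whole spectrum. At high energies, eigenstates have tiny overlap with $|o\rangle$, by a one-dimensional growth bound in the spirit of Araki [15]. At low energies, they have tiny overlap with $|j\rangle$. For this we use Agmon's method of exponential weights, which has been applied to Fock-space graphs before [16]. The new ingredient is a weight built from many length scales, each of which contributes a factor $e^{-cL}$.

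***Geometric Signatures of energy conservation.***— Now take any translation-invariant, finite-range spin-1/2 chain, either on the full Hilbert space or at half filling if particle number is conserved. The ratio $r$ converges as $L\to\infty$, and we suppose its limit lies in $(0,1)$. With no assumption on the dynamics,

$$\liminf_{L\to\infty}R\ge\frac1{1-r^2/3}>1,\qquad R\to\infty\ \text{ if }\ r>\tfrac23 . \tag{8}$$

Thermal relaxation gives a stronger bound. Consider the autocorrelation function $\chi(t)=\lim_{L\to\infty}\tau(X(t)X)$. Its thermal value is $r$, the part protected by energy conservation. If $\chi(t)\to r$ as $t\to\infty$, then

$$\liminf_{L\to\infty}R\ \ge\ \begin{cases}\dfrac{2(1-r^2)}{\sqrt{(1+3r)(1-r)}+\sqrt{(1-3r)(1+r)}},&r\le\frac13,\\[3mm]\infty,&r>\frac13.\end{cases} \tag{9}$$

This universal bound starts as $1+r^2$, reaches $8\sqrt3/9$ at $r=1/3$, and then jumps to infinity. It arises because the initial and final diagonal energies become jointly Gaussian with correlation $r$, so states at opposite energies are hard to connect. Gaussian descriptions of this kind are familiar from statistical spectroscopy [17]. Here the Gaussian law is derived from the decay of one autocorrelation function.

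***Discussion.***— These results limit what a large $R$ says about relaxation. The Ising chain $H=\sum_\ell(\sigma^z_\ell\sigma^z_{\ell+1}+h\sigma^z_\ell+g\sigma^x_\ell)$ at $(g,h)=(0.9045,0.8090)$ is a standard numerical benchmark for eigenstate thermalization [18]. It has $r=(1+h^2)/(1+h^2+g^2)\approx0.669>2/3$, so $R$ diverges by Eq. (8). Similarly, Eq. (6) describes the hitting matrix and does not locate the onset of slow autocorrelations at infinite temperature.

Our asymptotic results are compatible with the finite-size data of Ref. [7], but not with their extrapolation (see End Matter).

***Outlook.***— Several questions remain open. We have not shown that $R$ stays bounded anywhere in the region $V\le t_0$, or that the lower bounds in Eqs. (5) and (9) are attained. The relaxation hypothesis enters only Eq. (9), and we have not established it for the QEM or TLGM. Our results suggest comparing hitting times at fixed energy, which may separate constraint-induced heterogeneity from the thermodynamic background.

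## References

1. E. Farhi and S. Gutmann, Phys. Rev. A **58**, 915 (1998).
2. M. van Horssen, E. Levi, and J. P. Garrahan, Phys. Rev. B **92**, 100305 (2015).
3. Z. Lan, M. van Horssen, S. Powell, and J. P. Garrahan, Phys. Rev. Lett. **121**, 040603 (2018).
4. N. Pancotti, G. Giudice, J. I. Cirac, J. P. Garrahan, and M. C. Bañuls, Phys. Rev. X **10**, 021051 (2020).
5. H. G. Menzler, M. C. Bañuls, and F. Heidrich-Meisner, Phys. Rev. B **112**, 115141 (2025); H. G. Menzler, R. Świętek, M. C. Bañuls, and F. Heidrich-Meisner, arXiv:2605.00094.
6. A. Lazarides, arXiv:2605.00091.
7. H. G. Menzler and T. Ben-Ami, arXiv:2608.05298.
8. C. Godsil, arXiv:1103.2578.
9. V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, and M. Amini, New J. Phys. **17**, 122002 (2015).
10. D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988).
11. P. Mazur, Physica **43**, 533 (1969).
12. P. von Soosten and S. Warzel, arXiv:1709.10313; L. Benigni, arXiv:1711.07103.
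13. G. Cipolloni, L. Erdős, and J. Henheik, arXiv:2607.02446; Y. V. Fyodorov, M. Shcherbina, and T. Shcherbina, arXiv:2611.12858.
14. J. P. Garrahan *et al.*, Phys. Rev. Lett. **98**, 195702 (2007); A. K. Das and A. Lazarides, arXiv:2602.23422.
15. H. Araki, Commun. Math. Phys. **14**, 120 (1969).
16. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); S. Balasubramanian, Y. Liao, and V. Galitski, arXiv:1908.05283.
17. V. K. B. Kota, Phys. Rep. **347**, 223 (2001).
18. H. Kim, T. N. Ikeda, and D. A. Huse, Phys. Rev. E **90**, 052105 (2014).
19. E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge, 2019), Chap. 5.
20. D. Aldous and P. Diaconis, J. Stat. Phys. **107**, 945 (2002); N. Cancrini, F. Martinelli, C. Roberto, and C. Toninelli, Probab. Theory Relat. Fields **140**, 459 (2008).
21. D. Goderis, A. Verbeure, and P. Vets, Probab. Theory Relat. Fields **82**, 527 (1989).

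## End Matter

***Variance ratios.***— By Lemma 3 below, the limiting variance per site of an extensive operator is the sum of its squared Pauli coefficients. The identity is omitted, and at half filling so is the single $\sigma^z$. The off-diagonal part of Eq. (3) has variance $t_0^2\tau(\hat A^2)=t_0^2\tau(\hat d)$.

Put $z_\ell=2n_\ell-1$. In the QEM the density of $\hat d$ is $(1+z_\ell)/2$, with mean $1/2$ and variance $1/4$. In the TLGM the two bond types contribute

$$\tfrac18(1-z_1z_2)(3-z_0-z_3-z_0z_3)+\tfrac14(1-z_0z_2)(1-z_1).$$

Collecting translates gives

$$\tfrac58-\tfrac12z_0-\tfrac38z_0z_1-\tfrac14z_0z_2-\tfrac18z_0z_3+\tfrac12z_0z_1z_2+\tfrac18z_0z_1z_2z_3 .$$

The mean per site is $5/8$, and the variance per site is $(9+4+1+16+1)/64=31/64$. By Chebyshev's inequality, almost all states have $d_j\ge L/3$ in both models. Moreover,

$$r_{\rm QEM}=\frac1{1+2e^{-2s}},\qquad r_{\rm TLGM}=\frac{31V^2}{31V^2+40t_0^2}. \tag{10}$$

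***Positions of crossing points.***— Ref. [7] locates crossings by the sign of a fitted exponent $k$ in $\ln R\propto L^k$. Equation (7) gives $\ln\ln R/\ln L\to1$ for every $s>0$. The negative fitted exponents for $0<s<0.2$ are therefore transient. By Eq. (6), so are those for $1<V/t_0<1.05$.

The threshold $r=1/3$ lies at $s=0$ in the QEM and at $V/t_0=\sqrt{20/31}\approx0.803$ in the TLGM. Above the latter value, either $\chi(t)$ fails to relax to $r$ or $R$ diverges.

Deep in the fast regime the deviation from homogeneity is easy to miss. At $s=-2$ we have $r^2\approx10^{-4}$, far below the value $R-1\approx10^{-2}$ reported for $L=12$ [7].

## Supplementary Material

Throughout, $c$ and $K$ are positive constants independent of system size, and $\|F\|_2^2=\tau(F^\dagger F)$.

### S1. Additional details on the models

Every edge of the state graph is a *move* with a position $x\in\{1,\dots,L\}$. In the QEM the move flips site $x$. In the TLGM it exchanges site $x$ with $x+1$ or $x+2$. A move at $x$ changes only sites in $[x,x+2]$, and whether it is allowed depends only on $[x-1,x+2]$.

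Let $\mathcal A_i$ be the set of *active* positions, where state $i$ has an allowed move. Then $|\mathcal A_i|\le d_i\le2|\mathcal A_i|$. Moves are reversible, so if a move at $x$ joins $i$ and $j$,

$$x\in\mathcal A_i\cap\mathcal A_j,\qquad\mathcal A_i\text{ and }\mathcal A_j\text{ agree outside }[x-3,x+3]. \tag{S1}$$

In the QEM any state can be filled from left to right. The graph is therefore connected, with diameter at most $2L$.

The TLGM graph is connected for $L\ge5$. The move $001\leftrightarrow100$ carries a pair of vacancies through the remaining word. The move $0001\leftrightarrow0010$ transposes adjacent letters of that word. Hence all states containing $00$ are connected. A state containing neither $00$ nor $010$ has $N\ge2(L-N-1)$, which forces $L\le4$. Finally, $010\to100$ is always allowed.

### S2. Details on the bounds for hitting times

Put $m_{ij}=D\alpha_{ij}$, so that $\mathbb E[m]=1$. The time average $\mathcal PF=\sum_EP_EFP_E$ is the orthogonal projection onto conserved operators. For diagonal $F$ and $G$,

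$$\mathbb E[m_{ij}F_iG_j]=\tau(F\,\mathcal PG). \tag{S2}$$

Since $\mathsf h$ is symmetric with positive entries, nonnegative vectors $u,v$ satisfy

$$\frac{\mathbb E[u_iv_j/m_{ij}]}{\sqrt{\mathbb E[u_i^2]\,\mathbb E[v_j^2]}}\le R\le\max_{ij}\frac1{m_{ij}}. \tag{S3}$$

**Theorem 1.** *For every Hamiltonian $R\ge1$, with equality if and only if all $\mathsf h_{ij}=CD$. If $0<r<1$, Eq. (4) holds.*

Proof: By Eq. (S3) and Cauchy-Schwarz, any real $f_{ij}$ satisfies

$$R\ge\mathbb E[1/m]\ge(\mathbb Ef)^2/\mathbb E[mf^2].$$

The choice $f=1$ gives $R\ge1$, and equality forces $m\equiv1$. The converse follows from Eq. (S3).

Because $Z$ is conserved, $\mathbb E[mx_ix_j]=\|\mathcal PX\|_2^2\ge\tau(XZ)^2=r$. This is Mazur's inequality. Also $\mathbb E[mx_i^2]=1$ and $\mathbb E[mx_i^2x_j^2]=\|\mathcal PX^2\|_2^2\le\tau(X^4)$.

For $f=1-rx_ix_j/\tau(X^4)$ we obtain $\mathbb Ef=1$ and $\mathbb E[mf^2]\le1-r^2/\tau(X^4)$. For $f=|x_i-x_j|$ we obtain $\mathbb E[mf^2]\le2(1-r)$. ∎

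### S3. Proof that the RPM has a transition at $\gamma=1$

**Theorem 2.** *For fixed $\gamma\ge0$, Eq. (5) holds with probability tending to one as $D\to\infty$.*

Proof: Let $\gamma\ge1$. The law of large numbers gives, in probability, $\mathrm{Var}(H_d)\to1$, $\mathbb E|x_i-x_j|\to2/\sqrt\pi$, and

$$\mathrm{Var}(H)-\mathrm{Var}(H_d)=D^{-1}\sum_{i\ne j}H_{ij}^2=(1+o(1))D^{1-\gamma}.$$

The second bound in Eq. (4) gives the claim.

Now let $\gamma<1$. Write $H=O\Lambda O^T$ with $\Lambda$ diagonal and random signs for the columns of $O$. Given $H_0$, the density of $H$ is proportional to $\exp[-D^\gamma\mathrm{Tr}(H-H_0)^2/4]$. Given also $\Lambda$, the density of $O$ with respect to Haar measure is therefore proportional to $e^{S(O)}$, where

$$S(O)=\tfrac12D^\gamma\,\mathrm{Tr}(H_0O\Lambda O^T).$$

With probability tending to one, the spectrum is simple, $\|H_0\|\le2\sqrt{\ln D}$ and $\|\Lambda\|\le3D^{(1-\gamma)/2}$. The last bound uses $\|H_{\rm GOE}\|/\sqrt D\to2$. Fix such $H_0$ and $\Lambda$.

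*Comparison with Haar measure.* Let $u,w$ be rows $i\ne j$ of $O$, so that $m_{ij}=D\sum_\nu u_\nu^2w_\nu^2$. Any other orthonormal pair equals $(uQ,wQ)$ for an orthogonal $Q$ with $\mathrm{rank}(Q-1)\le4$. Then $Q-1$ has trace norm at most $8$, and $Q\Lambda Q^T-\Lambda$ has trace norm at most $16\|\Lambda\|$. Hence, for every $O$,

$$|S(OQ)-S(O)|\le\Delta:=48D^{(1+\gamma)/2}\sqrt{\ln D}.$$

Right multiplication by $Q$ maps Haar measure conditioned on the first pair to Haar measure conditioned on the second. The marginal density of $(u,w)$ thus varies by at most a factor $e^\Delta$. Since it integrates to one, it is at most $e^\Delta$.

*Concentration.* For Haar measure on $SO(D)$, a function with Lipschitz constant $\eta$ in the Hilbert-Schmidt norm falls $\delta$ below its mean with probability at most $e^{-cD\delta^2/\eta^2}$ [19]. Two rows have the same law in $O(D)$ and $SO(D)$ for $D\ge3$. With $y=\ln^2D$, define

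$$F=\frac1D\sum_\nu\min(Du_\nu^2,y)\min(Dw_\nu^2,y)\le m_{ij}.$$

We have $|\partial F/\partial u_\nu|\le2y|u_\nu|$, and likewise for $w$, so $\eta\le3y$. Without truncation the Haar mean is $D/(D+2)$. Truncation changes it by $O(e^{-cy})$, because $\sqrt D\,u_\nu$ and $\sqrt D\,w_\nu$ have sub-Gaussian tails.

Take $\delta=D^{-(1-\gamma)/4}\ln^3D$. In the RPM, the probability that $m_{ij}<1-2\delta$ for some $i\ne j$ is at most

$$D^2\exp\big[\Delta-cD^{(1+\gamma)/2}\ln^2D\big]\to0.$$

Cauchy-Schwarz gives $m_{ii}\ge1$. Equation (S3) now yields $R\le(1-2\delta)^{-1}$. ∎

### S4. Proof that $\rho(\mathsf h)$ is superexponential for $V>t_0$

Let $\Pi_{>E}$ and $\Pi_{\le E}$ be spectral projectors of the Hamiltonian (3).

**Lemma 1.** *With $a=12(V+t_0)+b$, every $E\ge1$ satisfies $\|\Pi_{>E}|o\rangle\|\le\exp[E-E\ln E/(3a)]$.*

Proof: Put $x_0=1$ in the QEM and $x_0=N$ in the TLGM. Let $\ell_i\ge1$ be the smallest integer such that $i$ agrees with $o$ outside $[x_0-\ell_i,x_0+\ell_i]$. Then $\mathcal A_i\subset[x_0-\ell_i-2,x_0+\ell_i+1]$, so $d_i\le12\ell_i$. Only moves at the two leftmost and three rightmost of these positions can increase $\ell_i$. There are at most ten such moves, and each adds at most three.

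Let $|H|$ be the entrywise absolute value of $H$, and set $p(u)=e^{u|H|}|o\rangle$. For $0\le u\le\beta$ define $F(u)=\sum_ip_i(u)e^{a(\beta-u)\ell_i}$. We have

$$\sum_j|H_{ji}|e^{a(\beta-u)(\ell_j-\ell_i)}\le(V+t_0)d_i+b+10t_0e^{3a(\beta-u)}\le a\ell_i+ae^{3a(\beta-u)}.$$

The term $a\ell_i$ cancels against the derivative of the weight, so $F'\le ae^{3a(\beta-u)}F$. Since $F(0)=e^{a\beta}$,

$$\|e^{\beta H}|o\rangle\|\le F(\beta)\le\exp\big(a\beta+\tfrac13e^{3a\beta}\big)\le\exp(e^{3a\beta}).$$

Now use $\|\Pi_{>E}|o\rangle\|\le e^{-\beta E}\|e^{\beta H}|o\rangle\|$ with $\beta=\ln E/(3a)$. ∎

**Lemma 2.** *Let $\kappa=(V-t_0)/2>0$ and $\theta=L/12$. There is $\lambda>0$, depending only on $V/t_0$, with the following property. Let $L\ge144$, and let $M\ge1$ be an integer with $2^M\le L$. Every real normalized eigenvector $\psi$ with energy $E\le\kappa\theta2^{-M-1}-b$ satisfies $|\psi_j|\le e^{-\lambda\theta M}$ whenever $d_j\ge L/3$.*

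Proof: We measure activity at scale $2^k$ by the number of integers covered by intervals starting at active positions, and sum over scales:

$$N_k(i)=\Big|\bigcup_{y\in\mathcal A_i}[y,y+2^k)\Big|,\qquad\Phi_i=\sum_{k=0}^{M-1}\max\{N_k(i)-\theta,0\}.$$

Because $d_i/2\le N_k(i)\le2^kd_i$,

$$\Phi_i=0\ \text{ if }d_i\le d_*:=\theta2^{-M},\qquad\Phi_j\ge\theta M\ \text{ if }d_j\ge L/3. \tag{S4}$$

*One scale.* Consider a move out of $i$ at position $x$, and let $w=2^k$. By Eq. (S1), the interval $[x,x+w)$ stays covered. The union can change only on $[x-3,x)$ and $[x+w,x+w+3)$, so $N_k$ changes by at most six.

Call $x\in\mathcal A_i$ *$w$-exposed* if at least one of $[x-w,x-4]$ and $[x+4,x+w]$ contains no active position. If $x$ is not $w$-exposed, active positions in these two intervals survive the move and cover all six points. Then $N_k$ does not change.

A block of $w$ consecutive sites contains at most four positions exposed on the right, since any two differ by at most three. The same holds on the left. For $w\le L$ the chain is covered by at most $2L/w$ blocks. Hence at most $32L/w$ moves occur at $w$-exposed positions.

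*All scales.* The $k$th term of $\Phi$ can change only if $N_k(i)>\theta-6\ge\theta/2$. This requires $2^k>L/(24d_i)$. Let $k_0$ be the least such $k\ge0$.

If a move changes at least $n\ge1$ terms, one of them has $k\ge k_0+n-1$, so its position is $2^{k_0+n-1}$-exposed. The number of these moves is at most

$$32L/2^{k_0+n-1}\le1536\,d_i2^{-n}.$$

A move that changes exactly $n$ terms changes $\Phi$ by at most $6n$. Summing over the neighbors $j$ of $i$ gives

$$\sum_{j\sim i}\big[\cosh\lambda(\Phi_i-\Phi_j)-1\big]\le1536\,d_i\sum_{n\ge1}2^{-n}(\cosh6\lambda n-1)\le\frac\kappa{t_0}d_i. \tag{S5}$$

The last inequality holds for small $\lambda$, because the series tends to zero as $\lambda\to0$. This choice of $\lambda$ is independent of $L$ and $M$.

*Weighted eigenvector.* Put $\varphi_i=e^{\lambda\Phi_i}\psi_i$. Then

$$E\sum_i\varphi_i^2=\langle\varphi|e^{\lambda\Phi}He^{-\lambda\Phi}|\varphi\rangle=\sum_i(Vd_i+B_i)\varphi_i^2-t_0\sum_i\sum_{j\sim i}\varphi_i\varphi_j\cosh\lambda(\Phi_i-\Phi_j).$$

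Using $2\varphi_i\varphi_j\le\varphi_i^2+\varphi_j^2$ and Eq. (S5), the right-hand side is at least $\sum_i(\kappa d_i-b)\varphi_i^2$. Since $E+b\le\kappa d_*/2$, we get $\sum_i(d_i-d_*/2)\varphi_i^2\le0$. Therefore

$$\sum_{d_i>d_*}\varphi_i^2\le\sum_{d_i\le d_*}\varphi_i^2=\sum_{d_i\le d_*}\psi_i^2\le1 .$$

Thus $|\psi_j|\le e^{-\lambda\Phi_j}$ for every $j$, and Eq. (S4) completes the proof. ∎

**Theorem 3.** *In the QEM and TLGM at fixed couplings:*

*(a) If $V>t_0$, Eq. (6) holds for all large $L$ and all $j$ with $d_j\ge L/3$.*

*(b) If $V=t_0$, then $\ln R=O(L)$.*

*(c) In the QEM, $\ln R\le4L\ln L+O(L)$ for every $s$.*

Proof: (a) Choose $M=\lfloor\frac12\log_2\ln L\rfloor$ and $E=\kappa\theta2^{-M-1}-b$. For large $L$ we have $E\ge cL/\sqrt{\ln L}$. The two lemmas give, for all $t$,

$$|\langle j|e^{-iHt}|o\rangle|\le\|\Pi_{\le E}|j\rangle\|+\|\Pi_{>E}|o\rangle\|\le\sqrt D\,e^{-\lambda\theta M}+e^{-cL\sqrt{\ln L}}.$$

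As $D\le2^L$, this proves the amplitude bound. The bound on $R$ follows from $\rho(\mathsf h)\ge\mathsf h_{oj}$.

(b) The graphs are connected, so by the Perron-Frobenius theorem the ground state $\psi$ is unique and positive. Hence $\alpha_{ij}\ge\psi_i^2\psi_j^2$. In the TLGM, $H$ is a multiple of the graph Laplacian. Then $\psi$ is uniform, and $R\le D$ by Eq. (S3).

In the QEM, $H=\mathcal L+\hat B$ with $\mathcal L=(\hat d-\hat A)/2$ and $-1\le\hat B\le0$. The matrix $-\mathcal L$ generates the classical East process at density $1/2$ with a facilitating boundary. Its spectral gap is at least a constant $g>0$ for all $L$ [20]. For $\beta=\ln(2D)/g$, the Trotter formula and the gap give

$$(e^{-\beta H})_{ij}\ge(e^{-\beta\mathcal L})_{ij}\ge1/D-e^{-g\beta}=1/(2D).$$

The ground-state energy satisfies $E_0\ge-1$, and $\sum_j\psi_j\ge1$. Therefore $\psi_i=e^{\beta E_0}(e^{-\beta H}\psi)_i\ge e^{-\beta}/(2D)\ge e^{-KL}$. Equation (S3) gives the claim.

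(c) Let $n\le2L$ be the graph distance from $i$ to $j$. Only shortest paths contribute to $(H^n)_{ij}$, all with the same sign. By Cauchy-Schwarz,

$$t_0^n\le|(H^n)_{ij}|\le\|H\|^n\sum_E|\langle i|P_E|j\rangle|\le\|H\|^n\sqrt{m_{ij}}.$$

Hence $R\le(\|H\|/t_0)^{4L}$, with $\|H\|=O(L)$. ∎

### S5. Proof that energy conservation forces heterogeneity

Call a Hermitian operator *extensive* if it is a sum of translates of a fixed finite-range term, plus bounded terms near the ends of the chain. We work on the full Hilbert space or, when all terms conserve particle number, in the sector $N=\lfloor L/2\rfloor$. The class is closed under taking diagonal parts and under $i[H,\cdot]$ for extensive $H$.

Expand the bulk of an extensive operator $F$ in Pauli strings $p$ modulo translation, with coefficients $F_p$. Discard the identity and, in the sector case, the single $\sigma^z$. Define $(F,G)=\sum_pF_pG_p$ over the remaining strings, and set $\tilde F=(F-\tau(F))/\sqrt L$.

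For any Hermitian $F$ and $G$, the numbers $\tau(1_I(F)1_J(G))\ge0$ define a probability measure on $\mathbb R^2$, which we call their *joint law*. The next lemma is a version of the quantum central limit theorem [21]. We include a proof to cover fixed particle number.

**Lemma 3.** *For extensive $F,G$, the joint law of $\tilde F,\tilde G$ converges, weakly and in all moments, to a centered Gaussian with covariance $(\cdot,\cdot)$.*

Proof: On the full space, nontrivial Pauli strings have zero trace. In the sector, only products of $\sigma^z$ contribute. The expectations $e_k$ of $k$ distinct factors obey

$$(2N-L)e_k=ke_{k-1}+(L-k)e_{k+1},$$

so $e_k=O(L^{-k/2})$ by induction.

Replace $F-\tau(F)$ by the sum of all translates of the retained strings that fit in the chain, and do the same for $G$. This changes $\tilde F$ and $\tilde G$ by $O(L^{-1/2})$ in operator norm. By Hölder's inequality, it does not affect the limiting moments. It also respects number conservation, because rotations about $z$ preserve the support of a string.

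Expand a moment of order $n$, and group the $n$ strings into clusters of overlapping supports. There are $O(L^{n_1+n_2})$ terms with $n_1$ single strings and $n_2$ larger clusters. Each has trace $O(L^{-n_1})$, since in the sector every retained diagonal string contains at least two factors $\sigma^z$.

After division by $L^{n/2}$, only terms consisting entirely of pairs survive. A pair whose product is not the identity costs a further factor $O(L^{-1/2})$. What remains is Wick's formula with covariance $(\cdot,\cdot)$. Gaussian laws are determined by their moments. ∎

**Theorem 4.** *Let $H$ be extensive, with $r=(H_d,H_d)/(H,H)\in(0,1)$. Then Eq. (8) holds and $\chi(t)$ exists. If $\chi(t)\to r$ as $t\to\infty$, Eq. (9) holds.*

Proof: By Lemma 3, the joint law of $X,Z$ tends to that of standard Gaussians with correlation $\sqrt r$. In particular $\tau(X^4)\to3$, and Theorem 1 gives the first part of Eq. (8).

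*Divergence for $r>2/3$.* Let $F_\pm$ project onto the basis states with $\pm x_i>u$. Put $p_\pm=\tau(F_\pm)$ and $q=\tau(F_+\mathcal PF_-)$. Equations (S2) and (S3), with Cauchy-Schwarz, give $R\ge(p_+p_-)^{3/2}/q$.

Each term of $q=\sum_E\tau(F_+P_EF_-P_E)$ is at most $\min_\pm\tau(F_\pm P_E)$. Hence

$$q\le\tau(F_+1_{Z\le0})+\tau(F_-1_{Z>0}).$$

Let $Q(u)$ be the standard Gaussian tail probability. The limit of each term on the right is at most $Q(u/\sqrt{1-r})$, so

$$\liminf R\ge\frac{Q(u)^3}{2Q(u/\sqrt{1-r})}.$$

This diverges as $u\to\infty$ when $1/(1-r)>3$.

*Gaussian law at fixed time.* Define the even probability measure $\mu_L$ by $\tau(X(t)X)=\int e^{i\omega t}d\mu_L$. Its moments $\|\mathrm{ad}_H^nX\|_2^2$ converge by Lemma 3.

The local density of $\mathrm{ad}_H^nH_d$ has range $O(n)$ and norm at most $K^nn!$, because the $k$th commutator involves $O(k)$ terms of $H$. By Cauchy-Schwarz, $(F,F)$ is at most the range times the squared norm of the density of $F$. The limiting moment of order $2n$ is thus at most $K^{2n}(n!)^2$, with a larger $K$. Consequently $\mu_L$ converges to a measure $\mu$ with an exponential moment. In particular $\chi(t)$ exists, and polynomials are dense in $L^2(\mu)$.

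Fix $t$ and $\delta>0$. Approximate $\cos\omega t$ by an even polynomial and $\sin\omega t$ by an odd one. This gives a real polynomial $P$ such that $Y=P(i\,\mathrm{ad}_H)X$ satisfies $\|X(t)-Y\|_2\le\delta$ for large $L$.

For bounded Lipschitz $f$, integrating against the joint law of $X(t)$ and $Y$ gives $\|f(X(t))-f(Y)\|_2\le\mathrm{Lip}(f)\,\delta$. Lemma 3 applies to the pair $Y,X$. Letting $\delta\to0$ yields

$$\tau\big(f(X(t))f(X)\big)\to\Psi_f(\chi(t)).$$

Here $\Psi_f(\chi)$ is the mean of $f(\xi)f(\xi')$ for standard Gaussians with correlation $\chi$. It is continuous in $\chi$.

*Infinite time.* At every $L$ and $T$,

$$\|\mathcal Pf(X)\|_2^2\le\Big\|\frac1T\int_0^Tf(X(t))\,dt\Big\|_2^2 .$$

As $L\to\infty$, the right-hand side tends to $T^{-2}\iint\Psi_f(\chi(t-t'))\,dt\,dt'$. If $\chi(t)\to r$, this tends to $\Psi_f(r)$ as $T\to\infty$.

For the reverse bound, let $\bar f(z)$ be the mean of $f(\sqrt r\,z+\sqrt{1-r}\,\xi)$ over a standard Gaussian $\xi$. The operator $\bar f(Z)$ is conserved, so

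$$\|\mathcal Pf(X)\|_2^2\ge2\tau\big(f(X)\bar f(Z)\big)-\tau\big(\bar f(Z)^2\big)\to\Psi_f(r).$$

Thus $\mathbb E[m_{ij}f(x_i)f(x_j)]\to\Psi_f(r)$. By polarization, the law of $(x_i,x_j)$ weighted by $m_{ij}$ converges weakly to the Gaussian law with correlation $r$. Relative to independent standard Gaussians, its density is Mehler's kernel

$$W(x,y)=\frac1{\sqrt{1-r^2}}\exp\frac{2rxy-r^2(x^2+y^2)}{2(1-r^2)}.$$

*Spectral radius.* Take both test vectors in Eq. (S3) equal to $v(x_i)$, with $v\ge0$ continuous and compactly supported. Insert the inequality $1/m\ge2/W-m/W^2$. The weighted and unweighted laws of $(x_i,x_j)$ both converge, so

$$\liminf R\ge\frac{\iint v(x)v(y)W(x,y)^{-1}\phi(x)\phi(y)\,dx\,dy}{\int v(x)^2\phi(x)\,dx},$$

where $\phi$ is the standard Gaussian density. By monotone convergence we may take $v(x)=e^{(1-2\vartheta)x^2/4}$ with any $\vartheta>0$. The Gaussian integrals give

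$$\liminf R\ge\sqrt{\frac{2\vartheta(1-r^2)}{(\vartheta+a_+)(\vartheta+a_-)}},\qquad a_\pm=\frac{1\pm3r}{2(1\pm r)},$$

provided $\vartheta+a_->0$.

For $r>1/3$ we have $a_-<0$, and the bound diverges as $\vartheta\downarrow-a_-$. For $r\le1/3$, letting $\vartheta\to\sqrt{a_+a_-}$ gives $\sqrt{2(1-r^2)}/(\sqrt{a_+}+\sqrt{a_-})$, which is Eq. (9). ∎
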